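\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\title{Existence, uniqueness and long-time behavior for an incompressible Lagrangian stochastic model and for the kinetic Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Langevin particle on the torus, driven by a pressure which is determined by the requirement that its position stay uniformly distributed. This is the simplest of Pope's models of turbulent flows. Without noise and friction, it is Brenier's kinetic form of the incompressible Euler equation. The pressure causes a loss of one derivative, and the Cauchy problem had been solved only for analytic data and short times.

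We prove local existence and uniqueness in Sobolev spaces, in any dimension, with or without noise, for data of any size that satisfy a Penrose condition. This condition holds for all data that are log-concave in the velocity. With noise and friction, solutions starting near the Maxwellian are global and converge exponentially fast. As in the Adaptive Biasing Force method, the proof uses a feedback under which the law of the position solves a closed linear equation.
\end{abstract}

\section*{Introduction}

Probability density function methods for turbulent flows rest on stochastic models for the motion of one fluid particle (see \cite{pope}). Quantities such as the mean velocity or the Reynolds stress are recovered as moments of the velocity of the particle, conditioned on its position. In a flow of constant density the particles must remain uniformly distributed in space, and the mean pressure is the force that keeps them so.

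We study the model in the form considered in \cite{bfjj}. The position $X_t\in\T^d$ and the velocity $U_t\in\R^d$ satisfy
\begin{equation}\label{eq:sde}
\begin{cases}
\mathrm dX_t=U_t\dx t,\\
\mathrm dU_t=-\nabla P(t,X_t)\dx t-\beta\big(U_t-\alpha\E[U_t|X_t]\big)\dx t+\sqrt{2\nu}\dx W_t,\\
X_t\text{ is uniformly distributed on }\T^d\text{ for every }t.
\end{cases}
\end{equation}
Here $W$ is a Brownian motion, $\nu\ge0$, $\beta\ge0$, $\alpha\in[0,1]$, and the pressure $P$ is one of the unknowns. The density $f(t,x,v)$ of $(X_t,U_t)$ solves
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_tf+v\cdot\nabla_xf-\nabla P\cdot\nabla_vf=\nu\Delta_vf+\beta\nabla_v\cdot\big((v-\alpha u)f\big),\\
\int f\dx v=1,\qquad u=\int vf\dx v.
\end{cases}
\end{equation}
For $\nu=\beta=0$, this is the kinetic Euler equation introduced in \cite{brenier}, which is also the formal quasineutral limit of the Vlasov--Poisson system for electrons.

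The natural way to eliminate the pressure is to differentiate the constraint twice in time. This gives the Poisson equation
\begin{equation}\label{eq:poisson}
-\Delta P=\nabla^2:\int v\otimes v\,f\dx v.
\end{equation}
The force $\nabla P$ thus has one derivative less than $f$. The noise does not make up for this: at spatial frequency $k$, transport acts on the time scale $|k|^{-1}$ and the noise only on the longer scale $|k|^{-2/3}$.

Conditional Langevin models without the pressure are shown to be well posed in \cite{bjt}. With the pressure, short-time existence is proved in \cite{bfjj} for analytic data in dimension one. For $\nu=\beta=0$, solutions that are analytic in $x$ go back to \cite{grenier}. In that case the equation is known to be ill posed in Sobolev spaces near homogeneous profiles that are linearly unstable \cite{hkn,baradat}. This leaves open whether \eqref{eq:pde} is well posed at finite regularity for stable data. To our knowledge no such result was available, with or without noise, in any dimension.

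The closest positive result is due to Han-Kwan and Rousset \cite{hkr}. It concerns the Vlasov--Dirac--Benney equation, in which $\nu=\beta=0$ and the constraint is replaced by the law $P=\int f\dx v$. They prove local well-posedness in Sobolev spaces under a Penrose condition, by a gain of one derivative for certain velocity averages and by the inversion of a pseudodifferential operator. We use both ideas. They do not apply directly to \eqref{eq:pde}, because the relevant symbol is not elliptic. With the function $\cP(z)$ defined in \eqref{eq:penrose} below, the linearized constraint has symbol $\cP(z)$, which vanishes at infinity. The linearization of \eqref{eq:poisson} has symbol $z^2\cP(z)$, which vanishes at $z=0$.

We get around this with a feedback that has an analogue in the Adaptive Biasing Force process. There, a drift given by a conditional expectation makes the law of the conditioning coordinate solve the heat equation, whatever the other coordinates do. Jourdain, Leli\`evre and Roux \cite{jlr} build their existence and uniqueness theory on this closed equation. In the same spirit, we drop the constraint and define the pressure as a feedback on the first three velocity moments, chosen so that the law of the position solves a closed, dissipative, linear equation. Here it is a damped wave equation. The feedback coincides with \eqref{eq:poisson} when the constraint holds, but its symbol is $(1+z)^2\cP(z)$, which is elliptic. A similar stabilization of constraints is classical in finite-dimensional mechanics \cite{baumgarte}.

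We obtain local well-posedness of \eqref{eq:sde} and \eqref{eq:pde} for Penrose-stable Sobolev data, for all $\nu,\beta\ge0$ (Theorem~\ref{th:local}). For $\nu,\beta>0$ we obtain global existence and exponential convergence near equilibrium (Theorem~\ref{th:global}). We do not treat global existence for large data, or the quasineutral limit itself.

Section~\ref{sec:main} introduces the feedback and states the two theorems. Section~\ref{sec:unique} contains the linear estimates and the proof of uniqueness. In Section~\ref{sec:exist} we construct solutions by a fixed point argument on the pressure. Section~\ref{sec:long} deals with long times, and Section~\ref{sec:examples} gives examples of stable and unstable data.

\section*{Notation}

The torus $\T^d=(\R/2\pi\Z)^d$ carries its normalized Lebesgue measure. We write $e_k(x)=e^{ik\cdot x}$, $\jb v=(1+|v|^2)^{1/2}$ and $\Lambda=(-\Delta_x)^{1/2}$. A hat denotes Fourier coefficients in $x$. Sobolev spaces on $\T^d$ are denoted by $H^\sigma$. On $\T^d\times\R^d$ we use the spaces $H^j_p$, with $L^2_p=H^0_p$, normed by
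$$\|g\|_{j,p}^2=\sum_{|\gamma|\le j}\iint\jb v^{2p}|\partial^\gamma_{x,v}g|^2\dx x\dx v.$$
We abbreviate $L^r(0,T;Y)$ to $L^rY$. Three integers are fixed throughout:
$$n=d+4,\qquad m\ge2d+8,\qquad q\ge d+7.$$
Up to Section~\ref{sec:exist}, constants $C$ depend only on $d,m,q,\nu,\beta$.

Given a force field $F(t,x)$, we set
$$\cT_Fg=\partial_tg+v\cdot\nabla_xg+F\cdot\nabla_vg-\nu\Delta_vg-\beta\nabla_v\cdot(vg).$$
The first line of \eqref{eq:pde} reads $\cT_Ff=0$ with $F=-\nabla P+\alpha\beta u$.

For a measurable family $G=(G_{t,s})_{0\le s\le t\le T}$ in $W^{n,1}(\T^d\times\R^d)$, let $[G]=\sup_{t,s}\|G_{t,s}\|_{W^{n,1}}$ and
$$\cI_G\phi(t,x)=\int_0^t\int G_{t,s}(x,w)\,\phi\big(s,x-(t-s)w\big)\dx w\dx s.$$
The next lemma is a variant of the averaging estimate of \cite{hkr}.

\begin{lem}\label{lem:I}
Let $T\le1$. Then
\begin{align}
\|\cI_G\phi\|_{L^2H^{1/2}}&\le C[G]\,\|\phi\|_{L^2H^{-1/2}},\label{eq:I1}\\
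\|\cI_G\phi\|_{L^2H^{1/2}}&\le CT[G]\,\|\phi\|_{L^2H^{1/2}}.\label{eq:I2}
\end{align}
If $\mathsf r(\xi)$ is smooth and homogeneous of degree zero on $\R^d\setminus\{0\}$, and $\mathsf r(0)=0$, then
\begin{equation}\label{eq:I3}
\|(\mathsf r(D)\cI_G-\cI_G\mathsf r(D))\partial_j\phi\|_{L^2H^{1/2}}\le C_{\mathsf r}T[G]\,\|\phi\|_{L^2H^{1/2}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\widetilde G(l,\xi)$ be the Fourier transform of $G$ in $(x,w)$. Since $n=d+4$,
\begin{equation}\label{eq:decay}
|\widetilde G_{t,s}(l,\xi)|\le C[G]\jb l^{-d-2}\jb\xi^{-2}.
\end{equation}
We have $\cI_G\phi=\sum_l\sum_ke_{k+l}\int_0^t\widetilde G_{t,s}(l,(t-s)k)\hat\phi(s,k)\dx s$. By Young's inequality, the time integral has $L^2(0,T)$ norm at most
$$C[G]\jb l^{-d-2}\min(T,\jb k^{-1})\|\hat\phi(\cdot,k)\|_{L^2(0,T)}.$$
For fixed $l$ we use $\jb{k+l}\le2\jb k\jb l$ and take the $\ell^2$ norm in $k$. Summing over $l$ gives \eqref{eq:I1} and \eqref{eq:I2}. For \eqref{eq:I3}, there is an extra factor $|k|\,|\mathsf r(k+l)-\mathsf r(k)|\le C_{\mathsf r}|l|$, and $\sum_l\jb l^{-d-1/2}$ is still finite.
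\end{proof}

\section{Hypotheses and main results}\label{sec:main}

Our first assumption asks for finite regularity and for the two compatibility conditions that the constraint imposes.

\begin{hyp}\label{hyp:data}
The function $f_0\in H^m_q$ is nonnegative, $\int f_0\dx v=1$, and $\nabla_x\cdot\int vf_0\dx v=0$.
\end{hyp}

For $x\in\T^d$, a unit vector $\omega\in\R^d$ and $\re z\ge0$, define
\begin{equation}\label{eq:penrose}
\cP_{f_0}(x,\omega,z)=\int_0^\infty e^{-zr}\,r\Big(\int e^{-ir\omega\cdot v}f_0(x,v)\dx v\Big)\dx r.
\end{equation}
The inner integral is $O(\jb r^{-3})$, so this is well defined. For $\re z>0$ it equals $\int f_0(x,v)(z+i\omega\cdot v)^{-2}\dx v$. Our second assumption is the form that the criterion of Penrose \cite{penrose} takes for the present equation.

\begin{hyp}\label{hyp:penrose}
The function $\cP_{f_0}(x,\omega,z)$ does not vanish for $x\in\T^d$, $|\omega|=1$ and $\re z\ge0$.
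\end{hyp}

This is not a smallness condition. It holds whenever $f_0(x,\cdot)$ is log-concave for every $x$ (Proposition~\ref{prop:logconcave}). For $\nu=\beta=0$, a zero with $\re z>0$ is precisely the instability behind the ill-posedness results of \cite{hkn,baradat}.

\begin{defi}\label{def:sol}
A solution on $[0,T]$ is a pair $(f,P)$ satisfying \eqref{eq:pde} in the sense of distributions, where $f\in L^\infty H^m_q$ is nonnegative and $P\in L^1W^{1,1}$ has zero mean in $x$.
\end{defi}

We now define the feedback. Let $\cM g$ be the function on $\T^d$ with zero mean such that
\begin{equation}\label{eq:M}
\widehat{\cM g}(k)=\int\Big(1-i\frac{k\cdot v}{|k|}\Big)^2\hat g(k,v)\dx v,\qquad k\ne0.
\end{equation}
It is real when $g$ is real. Expanding the square gives a finite sum
\begin{equation}\label{eq:Msum}
\cM g=\sum_a\mathsf r_a(D)\int\chi_a(v)\,g\dx v,
\end{equation}
where the $\chi_a$ are monomials of degree at most two and the $\mathsf r_a$ are as in Lemma~\ref{lem:I}. The \emph{stabilized dynamics} is the equation, without any constraint,
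\begin{equation}\label{eq:stab}
\cT_Ff=0,\qquad F=-\nabla\cM f+\alpha\beta\int vf\dx v.
\end{equation}
The following lemma plays the role that the heat equation for the marginal plays in \cite{jlr}.

\begin{lem}\label{lem:marginal}
Every solution $(f,P)$ of \eqref{eq:pde} satisfies $P=\cM f$, so that $f$ solves \eqref{eq:stab}. Conversely, let $f\in L^\infty H^m_q$ be a probability density solving \eqref{eq:stab}. Then $\varrho=\int f\dx v-1$ satisfies
\begin{equation}\label{eq:wave}
(\partial_t+\Lambda)^2\varrho+\beta(1-\alpha)\partial_t\varrho=-\nabla\cdot(\varrho F).
\end{equation}
If $f(0)$ satisfies Assumption~\ref{hyp:data}, then $\varrho=0$ and $(f,\cM f)$ solves \eqref{eq:pde}.
\end{lem}

\begin{proof}
Let $j=\int vf\dx v$ and $\Pi=\int v\otimes vf\dx v$. The equation $\cT_Ff=0$ gives
\begin{equation}\label{eq:moments}
\partial_t\varrho+\nabla\cdot j=0,\qquad\partial_tj+\nabla\cdot\Pi=(1+\varrho)F-\beta j,
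\end{equation}
and \eqref{eq:M} means that
\begin{equation}\label{eq:DeltaM}
\Delta\cM f=-\Lambda^2\varrho+2\Lambda\nabla\cdot j-\nabla^2:\Pi.
\end{equation}
For a solution of \eqref{eq:pde} we have $\varrho=0$ and $\nabla\cdot j=0$. The divergence of the second equation in \eqref{eq:moments} then gives $\Delta P=-\nabla^2:\Pi=\Delta\cM f$.

For a solution of \eqref{eq:stab}, we deduce from \eqref{eq:moments} that
$$\partial_t^2\varrho=\nabla^2:\Pi+\Delta\cM f+\beta(1-\alpha)\nabla\cdot j-\nabla\cdot(\varrho F).$$
The tensor $\Pi$ cancels by \eqref{eq:DeltaM}, and \eqref{eq:wave} follows. The function $\varrho$ has zero mean and $F$ is bounded. Testing \eqref{eq:wave} against $\Lambda^{-2}\partial_t\varrho$ and dropping the damping terms yields
$$\frac{\mathrm d}{\mathrm dt}\big(\|\Lambda^{-1}\partial_t\varrho\|_{L^2}^2+\|\varrho\|_{L^2}^2\big)\le2\|F\|_{L^\infty}\|\varrho\|_{L^2}\|\Lambda^{-1}\partial_t\varrho\|_{L^2}.$$
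Under Assumption~\ref{hyp:data}, $\varrho$ and $\partial_t\varrho$ vanish at $t=0$. Gr\"onwall's lemma gives $\varrho=0$.
\end{proof}

By this lemma, a solution has $F\in L^\infty H^{m-1}$ and $\partial_tf\in L^\infty H^{m-2}_{q-1}$. In particular $f(t)\in H^m_q$ is defined for every $t$. Our main results are as follows.

\begin{theo}[Existence and uniqueness]\label{th:local}
Let $d\ge1$, $\nu,\beta\ge0$ and $\alpha\in[0,1]$. Let $f_*$ satisfy Assumptions~\ref{hyp:data} and~\ref{hyp:penrose}, and let $L\ge\|f_*\|_{m,q}$. There are $\delta,T,K>0$ with the following properties, for every $f_0$ satisfying Assumption~\ref{hyp:data} and
\begin{equation}\label{eq:nbhd}
\|f_0\|_{m,q}\le L,\qquad\|f_0-f_*\|_{n+1,q-1}\le\delta.
\end{equation}
\begin{enumerate}
\item[(i)] Equation \eqref{eq:pde} has exactly one solution on $[0,T]$ with $f(0)=f_0$. It satisfies $\|f\|_{L^\infty H^m_q}+\|P\|_{L^2H^{m+1/2}}\le K$, and $f(t)$ satisfies both assumptions for all $t\le T$.
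\item[(ii)] The solutions issued from two such data $f_0,f_0'$ satisfy
$$\|f-f'\|_{L^\infty L^2_q}+\|P-P'\|_{L^2H^{1/2}}\le K\|f_0-f_0'\|_{0,q}.$$
\item[(iii)] If $(X_0,U_0)$ has density $f_0$ and is independent of $W$, then \eqref{eq:sde} has a strong solution on $[0,T]$. It is pathwise unique among solutions whose density and pressure are as in Definition~\ref{def:sol}.
\end{enumerate}
The solution can be continued until either its $H^m_q$ norm becomes unbounded or Assumption~\ref{hyp:penrose} fails.
\end{theo}

\begin{theo}[Global existence near equilibrium]\label{th:global}
Let $\nu,\beta>0$ and $\alpha\in[0,1]$. Let $M(v)$ be the centered Gaussian density with covariance $\theta\,\mathrm{Id}$, where $\theta=\nu/\beta$. For every $A>0$ there are $\delta_1,c,K>0$ such that the following holds. If $f_0$ satisfies Assumption~\ref{hyp:data} and
$$\iint vf_0=0,\qquad\iint e^{|v|}f_0\le A,\qquad\|f_0-M\|_{m,q}\le\delta_1,$$
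then \eqref{eq:pde} and \eqref{eq:sde} have a unique solution on $[0,\infty)$, and
$$\|f(t)\|_{m,q}\le K,\qquad\|f(t)-M\|_{m-1,q}\le Ke^{-ct}\qquad(t\ge0).$$
\end{theo}

The uniqueness part of Theorem~\ref{th:local} follows from Theorem~\ref{th:unique}, and the rest is proved in Section~\ref{sec:exist}. Theorem~\ref{th:global} is proved in Section~\ref{sec:long}.

\section{Linear estimates and uniqueness}\label{sec:unique}

\subsection{Regularity of velocity averages}

In this subsection $F\in L^2C^{n+1}$ is given, and we set
$$\varepsilon=T^{1/2}\big(1+\|F\|_{L^2C^{n+1}}\big).$$
We recall some standard facts. The equation $\cT_Fg=h$, with $g(0)\in L^2_q$ and $h\in L^1L^2_q$, has a unique solution in $L^\infty L^2_q$. It satisfies
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\|g\|_{0,q}^2+\nu\|\nabla_vg\|_{0,q}^2\le C\big(1+\|F(t)\|_{L^\infty}\big)\|g\|_{0,q}^2+2\iint\jb v^{2q}gh.
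\end{equation}
The same inequality holds for the adjoint equation, backward in time, with $-q$ in place of $q$. The propagator is given by the Feynman--Kac formula
\begin{equation}\label{eq:FK}
S(t,s)g(x,v)=e^{\beta d\tau}\,\E\big[g(Y_\tau,V_\tau)\big],\qquad\tau=t-s,
\end{equation}
where, for a Brownian motion $B$,
$$Y_r=x-\int_0^rV_{r'}\dx r',\qquad V_r=v+\int_0^r\big(\beta V_{r'}-F(t-r',Y_{r'})\big)\dx r'+\sqrt{2\nu}B_r.$$

\begin{lem}\label{lem:flow}
There is $\varepsilon_0\in(0,1]$ such that the following holds when $\varepsilon\le\varepsilon_0$. For $\chi\in H^n_{-q}$, $\psi\in H^n_q$ and $0\le s<t\le T$, there is a function $G$ such that, for all $\phi=\phi(x)$,
$$\int\chi\,S(t,s)(\psi\phi)\dx v=\int G(x,w)\,\phi\big(x-(t-s)w\big)\dx w,$$
and
\begin{align}
\|G\|_{W^{n,1}}&\le C\|\chi\|_{n,-q}\|\psi\|_{n,q},\label{eq:G1}\\
\|G-\chi\psi\|_{W^{n,1}}&\le C\varepsilon\|\chi\|_{n+1,1-q}\|\psi\|_{n+1,q}.\label{eq:G2}
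\end{align}
\end{lem}

\begin{proof}
Let $\Gamma=1+T^{-1/2}\sup_{r\le T}|B_r|$. Its law does not depend on $T$, and all its moments are finite. The noise is additive, so it disappears when the flow is differentiated in $(x,v)$. Gr\"onwall's lemma gives, for $r\le\tau$,
\begin{equation}\label{eq:flow}
|V_r-v|\le C\varepsilon(\Gamma+|v|),\qquad|\partial^\gamma_{x,v}(V_r-v)|\le C\varepsilon\quad(1\le|\gamma|\le n+1).
\end{equation}
The mean velocity $w=\tau^{-1}\int_0^\tau V_r\dx r$ obeys the same bounds, and $Y_\tau=x-\tau w$. For small $\varepsilon_0$, the map $v\mapsto w$ is a diffeomorphism of $\R^d$. Let $\mathsf v(x,w)$ be its inverse and $J=\det\partial_w\mathsf v$. Define
$$\Theta_1(x,w)=(x,\mathsf v(x,w)),\qquad\Theta_2(x,w)=\big(x-\tau w,V_\tau(x,\mathsf v(x,w))\big).$$
Changing variables in \eqref{eq:FK} gives the stated formula, with
$$G=e^{\beta d\tau}\,\E\big[(\chi\circ\Theta_1)(\psi\circ\Theta_2)J\big].$$

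We have $\|J-1\|_{C^n}\le C\varepsilon$. Each $\Theta_i$ is of the form $\mathrm{id}+E$, where $E$ obeys the bounds \eqref{eq:flow} in the variables $(x,w)$. Decrease $\varepsilon_0$ if needed. Then, for $0\le c\le1$, the map $\mathrm{id}+cE$ is a diffeomorphism of $\T^d\times\R^d$ with Jacobian in $[1/2,2]$, and it changes $\jb w$ by a factor of at most $C\Gamma$. Hence, for $|p|\le q$,
$$\|g\circ(\mathrm{id}+cE)\|_{n,p}\le C\Gamma^q\|g\|_{n,p}.$$
Writing $g\circ\Theta_i-g=\int_0^1E\cdot(\nabla g)\circ(\mathrm{id}+cE)\dx c$, we also get
$$\|g\circ\Theta_i-g\|_{n,p-1}\le C\varepsilon\Gamma^{q+1}\|g\|_{n+1,p}.$$
Finally, $\|g_1g_2\|_{W^{n,1}}\le C\|g_1\|_{n,-p}\|g_2\|_{n,p}$ by the Leibniz rule. These three inequalities give \eqref{eq:G1} and \eqref{eq:G2}.
\end{proof}

Velocity averages gain half a derivative, as in \cite{glps}. We also need the dual fact: a source that is smooth in $v$ may be half a derivative rougher in $x$ than the solution.

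\begin{prop}\label{prop:smooth}
Assume $\varepsilon\le\varepsilon_0$. Let $\cT_Fg=h+\phi\psi$, with $h\in L^1L^2_q$, $\psi\in L^\infty H^n_q$ and $\phi=\phi(t,x)\in L^2L^2$. Set
$$N=\|g(0)\|_{0,q}+\|h\|_{L^1L^2_q}+\|\psi\|_{L^\infty H^n_q}\|\phi\|_{L^2H^{-1/2}}.$$
Then, for every $\chi\in L^\infty H^n_{-q}$,
$$\|g\|_{L^\infty L^2_q}+\sqrt\nu\|\nabla_vg\|_{L^2L^2_q}\le CN,\qquad\Big\|\int\chi g\dx v\Big\|_{L^2H^{1/2}}\le CN\|\chi\|_{L^\infty H^n_{-q}}.$$
\end{prop}

\begin{proof}
By linearity it is enough to treat two cases.

Suppose first that $g(0)=0$ and $h=0$. By Duhamel's formula and Lemma~\ref{lem:flow}, $\int\chi g\dx v=\cI_G\phi$. The second bound follows from \eqref{eq:G1} and \eqref{eq:I1}. We apply it with $\chi=\jb v^{2q}\psi$ and obtain
$$\int_0^T\Big|\iint\jb v^{2q}g\,\phi\psi\Big|\dx t\le\|\phi\|_{L^2H^{-1/2}}\Big\|\int\chi g\dx v\Big\|_{L^2H^{1/2}}\le CN^2.$$
The first bound now follows from \eqref{eq:energy}.

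Suppose next that $\phi=0$. The first bound is immediate from \eqref{eq:energy}. For the second, assume $\|\chi\|_{L^\infty H^n_{-q}}\le1$ and take a smooth real function $\zeta(t,x)$. Let $y$ solve $\cT_F^*y=\chi\zeta$ with $y(T)=0$. The adjoint energy inequality gives
$$\|y\|^2_{L^\infty L^2_{-q}}\le C\sup_{s_0}\Big|\int_{s_0}^T\iint\jb v^{-2q}\chi\zeta\,y\Big|.$$
The integral on the right equals $\int_0^T\iint\chi\zeta\,\tilde g$, where $\tilde g(0)=0$ and $\cT_F\tilde g=\mathbf 1_{t>s_0}\,\zeta\,\jb v^{-2q}\chi$. By the first case, it is at most $C\|\zeta\|^2_{L^2H^{-1/2}}$. Therefore
$$\Big|\int_0^T\iint\chi\zeta g\Big|=\Big|\iint y(0)g(0)+\int_0^T\iint yh\Big|\le CN\|\zeta\|_{L^2H^{-1/2}},$$
and we conclude by duality.
\end{proof}

\subsection{Response to a variation of the pressure}

To first order, a variation $p$ of the pressure produces the source $\nabla p\cdot\nabla_vf$. For short times, we compare its effect on $\cM f$ with an operator that involves only free transport and a fixed profile $\mu(x,v)$. Using \eqref{eq:Msum}, define
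$$\cK_\mu=\sum_{a,j}\cI_{\chi_a\partial_{v_j}\mu}\,\partial_j\mathsf r_a(D).$$
Explicitly, $\cK_\mu p(t,x)=\sum_ke_k(x)\int_0^t\kappa_\mu(x,t-s,k)\hat p(s,k)\dx s$, where $\kappa_\mu(x,\tau,0)=0$ and
$$\kappa_\mu(x,\tau,\xi)=\int\Big(1-i\frac{\xi\cdot v}{|\xi|}\Big)^2e^{-i\tau\xi\cdot v}\,i\xi\cdot\nabla_v\mu(x,v)\dx v.$$

\begin{lem}\label{lem:freeze}
Assume $\varepsilon\le\varepsilon_0$. Let $f\in L^\infty H^{n+2}_q$, $\mu\in H^{n+1}_{q-1}$ and $p\in L^2H^1$. If $\cT_Fg=\nabla p\cdot\nabla_vf$ and $g(0)=0$, then
$$\|\cM g-\cK_\mu p\|_{L^2H^{1/2}}\le C\big(\varepsilon\|f\|_{L^\infty H^{n+2}_q}+\|f-\mu\|_{L^\infty H^{n+1}_{q-1}}\big)\|p\|_{L^2H^{1/2}}.$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:flow}, $\cM g=\sum_{a,j}\mathsf r_a(D)\cI_{G^{a,j}}\partial_jp$. The monomials $\chi_a$ belong to $H^{n+1}_{1-q}$, so \eqref{eq:G2} gives
$$[G^{a,j}-\chi_a\partial_{v_j}\mu]\le C\big(\varepsilon\|f\|_{L^\infty H^{n+2}_q}+\|f-\mu\|_{L^\infty H^{n+1}_{q-1}}\big).$$
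We replace $G^{a,j}$ by $\chi_a\partial_{v_j}\mu$ using \eqref{eq:I1}. We then move $\mathsf r_a(D)$ to the right using \eqref{eq:I3}. This last step costs $CT\|\mu\|_{n+1,q-1}$, which is covered by the stated bound because $T\le\varepsilon\le1$.
\end{proof}

The next lemma is where the form of the feedback and the Penrose condition are used.

\begin{lem}\label{lem:inverse}
Let $f_*$ satisfy Assumptions~\ref{hyp:data} and~\ref{hyp:penrose}. There are $C_*,\delta_*>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $\int f\dx v=1$ and $\|f-f_*\|_{n+1,q-1}\le2\delta_*$, then $f$ satisfies Assumption~\ref{hyp:penrose}.
\item[(b)] Let $\mu$ be a truncation of the Fourier series of $f_*$ in $x$, with $\|\mu-f_*\|_{n+1,q-1}\le\delta_*$. If $T$ is small enough, depending on $\mu$, then $I-\cK_\mu$ is invertible on $L^2H^{1/2}$ and on $L^2H^{m+1/2}$, and both inverses have norm at most $C_*$.
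\end{enumerate}
\end{lem}

\begin{proof}
For $\re\lambda\ge0$, $\xi\in\R^d$ and $(\lambda,\xi)\ne0$, consider the symbol
$$\mathsf a_\mu(x,\lambda,\xi)=1-\int_0^\infty e^{-\lambda\tau}\kappa_\mu(x,\tau,\xi)\dx\tau.$$
It is homogeneous of degree zero in $(\lambda,\xi)$ and equals $1$ for $\xi=0$. For $\xi\ne0$, put $\omega=\xi/|\xi|$, $z=\lambda/|\xi|$ and $y(r)=r\int e^{-ir\omega\cdot v}\mu(x,v)\dx v$. Then
$$\kappa_\mu(x,r/|\xi|,\xi)=-|\xi|\,(1+\partial_r)^2y(r).$$
If $\int\mu\dx v=1$, we have $y(0)=0$ and $y'(0)=1$. Two integrations by parts give
\begin{equation}\label{eq:symbol}
\mathsf a_\mu(x,\lambda,\xi)=(1+z)^2\,\cP_\mu(x,\omega,z).
\end{equation}

Let $\mathbb S_+=\{(\lambda,\xi):\re\lambda\ge0,\ |\lambda|^2+|\xi|^2=1\}$. Let $\cW$ be the Banach algebra of functions $\mathsf c=\sum_le_l(x)\mathsf c_l(\lambda,\xi)$ with $\mathsf c_l\in C(\mathbb S_+)$ and $\|\mathsf c\|_\cW=\sum_l\sup|\mathsf c_l|<\infty$. By \eqref{eq:decay}, the $l$-th Fourier coefficient of $\kappa_\mu$ is at most
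$$C\|\mu\|_{n+1,q-1}\jb l^{-d-2}|\xi|\jb{\tau\xi}^{-2}.$$
So the coefficients of $\mathsf a_\mu$ are continuous on $\mathbb S_+$; at $\xi=0$, that is as $|z|\to\infty$, this is the Riemann--Lebesgue lemma. It follows that $\mathsf a_\mu\in\cW$ and
$$\|\mathsf a_\mu-\mathsf a_{\mu'}\|_\cW\le C\|\mu-\mu'\|_{n+1,q-1}.$$
The same bound applies to $\partial_x^\gamma f_*$ for $|\gamma|\le d+1$, since $m\ge n+d+2$. Thus $\mathsf a_{f_*}$ is of class $C^{d+1}$ in $x$ with values in $C(\mathbb S_+)$. By \eqref{eq:symbol} and Assumption~\ref{hyp:penrose}, it does not vanish on the compact set $\T^d\times\mathbb S_+$. Hence $1/\mathsf a_{f_*}$ is also of class $C^{d+1}$, and it belongs to $\cW$.

By a Neumann series, there are $\delta_*$ and $C_0$ such that $\|1/\mathsf a_f\|_\cW\le C_0$ whenever $\|f-f_*\|_{n+1,q-1}\le2\delta_*$. In view of \eqref{eq:symbol}, this proves (a).

Now fix $\mu$ as in (b) and $\sigma\in\{1/2,m+1/2\}$. Write $\mathsf a=\mathsf a_\mu$ and $\mathsf b=1/\mathsf a$. Both are smooth in $x$, so their coefficients decay faster than any power of $l$. For $\re\lambda>0$, define on $H^\sigma$
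$$\mathsf A(\lambda)=\sum_le_l\,\mathsf a_l(\lambda,D),\qquad\mathsf B(\lambda)=\sum_le_l\,\mathsf b_l(\lambda,D).$$
Then
$$\mathsf B\mathsf A-I=\sum_{l,l'}e_{l+l'}\big(\mathsf b_l(\lambda,D+l')-\mathsf b_l(\lambda,D)\big)\mathsf a_{l'}(\lambda,D).$$
The projections of $(\lambda,k+l')$ and $(\lambda,k)$ on $\mathbb S_+$ are at distance at most $2|l'|/|\lambda|$, uniformly in $k$. So each term tends to zero in operator norm as $|\lambda|\to\infty$. Its norm is also at most $C\jb l^\sigma\jb{l'}^\sigma\sup|\mathsf b_l|\sup|\mathsf a_{l'}|$, which is summable. Hence $\mathsf B\mathsf A\to I$, and in the same way $\mathsf A\mathsf B\to I$. Moreover,
$$\|\mathsf B(\lambda)\|\le\sum_l\sup_k\frac{\jb{k+l}^\sigma}{\jb k^\sigma}|\mathsf b_l(\lambda,k)|.$$
For $l\ne0$, the ratio tends to $1$ as $|k|\to\infty$, while $\mathsf b_l(\lambda,k)\to0$ as $|\lambda|\to\infty$ for each fixed $k$. Therefore $\limsup_{|\lambda|\to\infty}\|\mathsf B(\lambda)\|\le\|\mathsf b\|_\cW\le C_0$.

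It follows that, for some $\lambda_0>0$ depending on $\mu$, the operator $\mathsf A(\lambda)$ is invertible with $\|\mathsf A(\lambda)^{-1}\|\le2C_0$ whenever $\re\lambda\ge\lambda_0$. The function $\mathsf A$ is bounded and holomorphic, and the Laplace transform turns $I-\cK_\mu$ into multiplication by $\mathsf A$. By the Paley--Wiener theorem, $I-\cK_\mu$ has a causal inverse on $e^{\lambda_0t}L^2(\R_+;H^\sigma)$, of norm at most $2C_0$. Its restriction to $(0,T)$ has norm at most $2C_0e^{\lambda_0T}$. This proves (b), with $C_*=4C_0$.
\end{proof}

\subsection{Uniqueness for the nonlinear equation}

We fix $f_*$ as above, a number $\delta\le\delta_*$, and a truncation $\mu$ with $\|\mu-f_*\|_{n+1,q-1}\le\delta$. We consider data $f_0$ satisfying \eqref{eq:nbhd}, and pairs $(P,u)$ such that $F=-\nabla P+\alpha\beta u$ satisfies $\|F\|_{L^2H^{m-1}}\le R$. From now on, $o(1)$ stands for a quantity that tends to zero with $T$ at a rate depending only on $R$, $L$ and $\mu$, and $T$ is always small in terms of these. Since $H^{m-1}\subset C^{n+1}$, we have $\varepsilon=o(1)$.

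Let $f$ solve the \emph{linear} equation $\cT_Ff=0$ with $f(0)=f_0$. We define
$$\Phi(P,u)=\Big((I-\cK_\mu)^{-1}(\cM f-\cK_\mu P),\ \int vf\dx v\Big).$$
The pair $(P,u)$ is a fixed point of $\Phi$ exactly when $P=\cM f$ and $u=\int vf\dx v$. We measure pairs in the weak norm
$$|(P,u)|_0=\|P\|_{L^2H^{1/2}}+\|u\|_{L^2L^2}.$$

\begin{lem}\label{lem:diff}
We have
\begin{equation}\label{eq:low}
\|f\|_{L^\infty H^{m-1}_q}\le2L,\qquad\|f-f_0\|_{L^\infty H^{n+1}_{q-1}}=o(1).
\end{equation}
Let $f'$ and $\Phi'$ correspond to a second datum $f_0'$ and a second pair $(P',u')$ of the same kind. Set $N_0=\|f_0'-f_0\|_{0,q}$ and $N_1=|(P'-P,u'-u)|_0$. Then
\begin{align}
\|f'-f\|_{L^\infty L^2_q}&\le C(N_0+LN_1),\label{eq:diff1}\\
|\Phi'(P',u')-\Phi(P,u)|_0&\le C(1+C_*)N_0+\big(C_1C_*\delta+o(1)\big)N_1,\label{eq:diff2}
\end{align}
where $C_1$ depends only on $d,m,q,\nu,\beta$.
\end{lem}

\begin{proof}
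Let $|\gamma|\le m$. The function $\cT_F\partial^\gamma f$ is a linear combination of derivatives of $f$ of order $|\gamma|$ and of terms $\partial^{\gamma'}F\cdot\nabla_v\partial^{\gamma-\gamma'}f$, where $0\ne\gamma'\le\gamma$ involves only $x$. If $|\gamma'|\le m-1$, then
\begin{equation}\label{eq:product}
\|\partial^{\gamma'}F\cdot\nabla_v\partial^{\gamma-\gamma'}f\|_{0,q}\le C\|F\|_{H^{m-1}}\|f\|_{\max(|\gamma|,m-1),q}.
\end{equation}
Indeed, if $|\gamma'|<m-1-d/2$, the first factor is bounded. Otherwise the second factor carries at most $2+d/2$ derivatives, and we use the Sobolev embedding in $x$ on it.

The first bound in \eqref{eq:low} follows from \eqref{eq:product}, \eqref{eq:energy} and Gr\"onwall's lemma. The equation then bounds $\partial_tf$ in $L^2H^{m-3}_{q-1}$ by $C(1+R)L$. Since $m-3\ge n+1$, this gives the second bound.

The difference $g=f'-f$ satisfies
$$\cT_Fg=\nabla(P'-P)\cdot\nabla_vf'+h,\qquad h=-\alpha\beta(u'-u)\cdot\nabla_vf',$$
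with $\|h\|_{L^1L^2_q}\le CT^{1/2}LN_1$. Proposition~\ref{prop:smooth} gives \eqref{eq:diff1}. In particular,
$$\Big\|\int vg\dx v\Big\|_{L^2L^2}\le CN_0+o(1)N_1.$$
By \eqref{eq:nbhd} and \eqref{eq:low}, $\|f'-\mu\|_{L^\infty H^{n+1}_{q-1}}\le2\delta+o(1)$. We apply Lemma~\ref{lem:freeze} to the part of $g$ generated by the pressure, and Proposition~\ref{prop:smooth} to the part generated by $g(0)$ and $h$. This yields
$$\|\cM g-\cK_\mu(P'-P)\|_{L^2H^{1/2}}\le CN_0+(C_1\delta+o(1))N_1.$$
Lemma~\ref{lem:inverse} then gives \eqref{eq:diff2}.
\end{proof}

\begin{theo}\label{th:unique}
Let $(f,P)$ and $(f',P')$ be two solutions of \eqref{eq:pde} on $[0,T']$ with the same initial condition. If $f(t)$ satisfies Assumption~\ref{hyp:penrose} for every $t<T'$, then they are equal.
\end{theo}

\begin{proof}
Let $[0,t_0]$ be the largest interval on which $f=f'$, and suppose that $t_0<T'$. Take $t_0$ as the origin of time, $f_*=f_0=f(t_0)$, and $\delta\le\delta_*$ with $C_1C_*\delta\le1/4$. By Lemma~\ref{lem:marginal}, both forces lie in $L^\infty H^{m-1}$, and both $(P,u)$ and $(P',u')$ are fixed points of $\Phi$. On a short interval, \eqref{eq:diff2} gives $N_1\le N_1/2$. Then $f=f'$ on this interval by \eqref{eq:diff1}, which contradicts the definition of $t_0$.
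\end{proof}

\section{Existence for the stabilized dynamics}\label{sec:exist}

We keep the notation of the previous subsection and work in the set
$$\mathcal B_R=\big\{(P,u):\|P\|_{L^2H^{m+1/2}}+\|u\|_{L^2H^m}\le R\big\}.$$
On this set $\|F\|_{L^2H^{m-1}}\le CR$, so Lemma~\ref{lem:diff} applies. Moreover $\mathcal B_R$ is complete for $|\cdot|_0$, by weak lower semicontinuity of the norms.

\subsection{Estimates at the highest order}

The force has only $m-1/2$ derivatives, and yet $f$ keeps $m$ derivatives.

\begin{lem}\label{lem:top}
Let $(P,u)\in\mathcal B_R$. For $|\gamma|\le m$ and $\chi\in H^n_{-q}$,
\begin{gather}
\|f\|_{L^\infty H^m_q}+\sqrt\nu\|\nabla_vf\|_{L^2H^m_q}\le CL(1+R),\label{eq:top1}\\
\Big\|\int\chi\,\partial^\gamma f\dx v\Big\|_{L^2H^{1/2}}\le CL(1+R)\|\chi\|_{n,-q}.\label{eq:top2}
\end{gather}
Furthermore, with a constant $C_2$ depending only on $d,m,q,\nu,\beta$,
\begin{equation}\label{eq:top3}
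\|\cM f-\cK_\mu P\|_{L^2H^{m+1/2}}\le C_2(L+\delta R)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Mollifying $(P,u)$ in $x$ keeps it in $\mathcal B_R$, and the corresponding functions $f$ converge by \eqref{eq:diff1}. All three bounds pass to the limit. We may thus assume that $(P,u)$ is smooth in $x$, so that $f\in L^\infty H^m_q$.

For $|\gamma|\le m$ we write
$$\cT_F\partial^\gamma f=\begin{cases}\nabla\partial^\gamma P\cdot\nabla_vf+h_\gamma&\text{if $\gamma$ involves only $x$},\\ h_\gamma&\text{otherwise.}\end{cases}$$
All the terms in $h_\gamma$ are controlled by \eqref{eq:product} or by $\|u\|_{H^m}\|f\|_{m-1,q}$. Hence
\begin{equation}\label{eq:hgamma}
\|h_\gamma\|_{L^1L^2_q}\le CT^{1/2}(1+R)\|f\|_{L^\infty H^m_q}.
\end{equation}
We also have $\|\nabla\partial^\gamma P\|_{L^2H^{-1/2}}\le CR$, and $\|\nabla_vf\|_{L^\infty H^n_q}\le CL$ by \eqref{eq:low}. We apply Proposition~\ref{prop:smooth} to each $\partial^\gamma f$, sum over $\gamma$, and absorb \eqref{eq:hgamma} by taking $T$ small. This proves \eqref{eq:top1} and \eqref{eq:top2}. It also shows that the left-hand side of \eqref{eq:hgamma} is $o(1)$.

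Now let $\gamma$ involve only $x$. We apply Lemma~\ref{lem:freeze} to the part of $\partial^\gamma f$ generated by $\nabla\partial^\gamma P\cdot\nabla_vf$, and Proposition~\ref{prop:smooth} to the part generated by $\partial^\gamma f_0$ and $h_\gamma$. Since $\cM$ commutes with $\partial^\gamma$, we obtain
$$\|\partial^\gamma\cM f-\cK_\mu\partial^\gamma P\|_{L^2H^{1/2}}\le C(L+\delta R)+o(1).$$
The difference $\partial^\gamma\cK_\mu P-\cK_\mu\partial^\gamma P$ is a linear combination of terms $\cK_{\partial^{\gamma'}\mu}\partial^{\gamma-\gamma'}P$ with $\gamma'\ne0$. The profile $\mu$ is smooth in $x$, so these terms are $o(1)$ in $L^2H^{1/2}$ by \eqref{eq:I2}. Summing over $\gamma$ gives \eqref{eq:top3}.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem~\ref{th:local}]
We choose the parameters in the following order. Lemma~\ref{lem:inverse} gives $C_*$ and $\delta_*$. We take $\delta\le\delta_*$ with $(C_1+C_2)C_*\delta\le1/4$, then $\mu$, then $R=4C_*C_2L$, and finally $T$ small.

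Let $(P,u)\in\mathcal B_R$. By \eqref{eq:top3} and Lemma~\ref{lem:inverse}, the first component of $\Phi(P,u)$ has norm at most $R/2+o(1)$ in $L^2H^{m+1/2}$. By \eqref{eq:top1}, the second has norm $o(1)$ in $L^2H^m$. So $\Phi$ maps $\mathcal B_R$ into itself. By \eqref{eq:diff2}, it is a contraction for $|\cdot|_0$, with ratio at most $1/2$.

Its fixed point gives a solution $f\in L^\infty H^m_q$ of \eqref{eq:stab}. It has mass one, and it is nonnegative by \eqref{eq:FK}. Lemma~\ref{lem:marginal} shows that $(f,P)$ solves \eqref{eq:pde} and that $f(t)$ satisfies Assumption~\ref{hyp:data}. By \eqref{eq:low} and Lemma~\ref{lem:inverse}(a), $f(t)$ satisfies Assumption~\ref{hyp:penrose} for $t\le T$. With Theorem~\ref{th:unique}, this proves (i). Assertion (ii) follows from \eqref{eq:diff2} and \eqref{eq:diff1}, applied to the two fixed points.

For (iii), note that the force $F$ just constructed is bounded, together with its first $n+1$ derivatives in $x$. The equation
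$$\mathrm dX_t=U_t\dx t,\qquad\mathrm dU_t=\big(F(t,X_t)-\beta U_t\big)\dx t+\sqrt{2\nu}\dx W_t$$
therefore has a unique strong solution. Its law at time $t$ is $f(t)$, as one sees by testing $\cT_Ff=0$ against solutions of the backward Kolmogorov equation. Hence $X_t$ is uniform and $\E[U_t|X_t]=u(t,X_t)$, so this process solves \eqref{eq:sde}. For any other solution in the stated class, It\^o's formula shows that its density solves \eqref{eq:pde}. By (i) it has the same force $F$, and so it is the same process.

Finally, suppose that the solution is bounded in $H^m_q$ on a finite interval $[0,T^*)$. Then $\partial_tf$ is bounded in $H^{m-2}_{q-1}$. So $f(t)$ converges in $H^{n+1}_{q-1}$, as $t\to T^*$, to a function satisfying Assumption~\ref{hyp:data}. If this limit satisfies Assumption~\ref{hyp:penrose}, then (i) extends the solution beyond $T^*$.
\end{proof}

\section{Long-time behavior}\label{sec:long}

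In this section $\nu,\beta>0$, and constants may also depend on $\alpha$ and $A$. The Maxwellian satisfies Assumption~\ref{hyp:penrose}, by Proposition~\ref{prop:logconcave} below. We apply Theorem~\ref{th:local} with $f_*=M$ and $L=\|M\|_{m,q}+1$. This gives $\delta_0\in(0,1]$ and $T_0>0$ such that every datum satisfying Assumption~\ref{hyp:data} and $\|f_0-M\|_{m,q}\le\delta_0$ has a solution on $[0,T_0]$. This solution obeys \eqref{eq:top1} and \eqref{eq:top2} with fixed constants. We shall show that the construction can be restarted indefinitely.

\subsection{Entropy and gain of regularity}

Since the position is uniformly distributed, only the conditional law of the velocity contributes to the entropy. This is the mechanism used in \cite{lrs} for the Adaptive Biasing Force process. Put $M_u(x,v)=M(v-u(x))$ and
$$\mathcal H=\iint f\log\frac fM,\qquad\mathcal H_0=\iint f\log\frac f{M_u},$$
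so that $\mathcal H=\mathcal H_0+\|u\|_{L^2}^2/(2\theta)$.

\begin{lem}\label{lem:entropy}
Every solution of \eqref{eq:pde} satisfies $\mathcal H'\le-2\beta\mathcal H_0$.
\end{lem}

\begin{proof}
By Sobolev embedding, $f$ and its first derivatives are $O(\jb v^{-q})$. Integrations by parts, justified by first replacing $\log f$ with $\log(f+\eta)$ and letting $\eta\to0$, give
$$\mathcal H'=-\nu\iint f\Big|\nabla_v\log\frac fM\Big|^2+\frac1\theta\int F\cdot u.$$
Since $\nabla\cdot u=0$, we have $\int F\cdot u=\alpha\beta\|u\|_{L^2}^2$. Since $\int f\dx v=1$, we deduce
$$\mathcal H'=-\nu\iint f\Big|\nabla_v\log\frac f{M_u}\Big|^2-\frac{(1-\alpha)\beta}\theta\|u\|_{L^2}^2.$$
We conclude with the Gaussian logarithmic Sobolev inequality, applied to the probability density $f(t,x,\cdot)$ for each $x$.
\end{proof}

The next lemma transfers regularity from $v$ to $x$, in the manner of \cite{bouchut}.

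\begin{lem}\label{lem:gain}
There is $\kappa>0$ such that the solutions on $[0,T_0]$ described above are bounded in $L^2(0,T_0;H^{m+\kappa}(\T^d\times\R^d))$, uniformly in the datum.
\end{lem}

\begin{proof}
Let $g=\partial^\gamma f$ with $|\gamma|\le m$, and let $\varphi_\eta$ be a compactly supported mollifier in $v$ at scale $\eta\le1$. By \eqref{eq:top1}, $\nabla_vg$ is bounded in $L^2_{t,x,v}$, so $\|g-\varphi_\eta*g\|_{L^2_{t,x,v}}\le C\eta$. For each $v_0$,
$$\|\varphi_\eta(v_0-\cdot)\|_{n,-q}\le C\eta^{-n-d}\jb{v_0}^{-q}.$$
Applying \eqref{eq:top2} with this weight and integrating over $v_0$, we get $\|\varphi_\eta*g\|_{L^2_{t,v}H^{1/2}_x}\le C\eta^{-n-d}$. Hence, for $k_0\ge1$, the part of $g$ with spatial frequencies $|k|\ge k_0$ has $L^2$ norm at most
$$C\big(\eta+k_0^{-1/2}\eta^{-n-d}\big).$$
Choose $\eta=k_0^{-\kappa_0}$ with $\kappa_0=1/(2(n+d+1))$, and sum over dyadic values of $k_0$. This bounds $g$ in $L^2_{t,v}H^\kappa_x$ for any $\kappa<\kappa_0$. Together with the bound on $\nabla_vg$, it proves the lemma.
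\end{proof}

We also use the following interpolation inequality. Let $j\in\mathbb N$ and $\kappa>0$, and suppose that $\|g\|_{H^{j+\kappa}}$, $\|g\|_{L^\infty}$ and $\iint e^{|v|}|g|$ are bounded by a constant. Then
\begin{equation}\label{eq:interp}
\|g\|_{j,q}\le C\|g\|_{L^1}^{\vartheta},\qquad\vartheta=\frac{\kappa}{4(j+\kappa)}.
\end{equation}
To see this, take a smooth partition of unity $\varphi^p(v)=\varphi(v-p)$, $p\in\Z^d$, with $\varphi$ compactly supported. We have
$$\|\varphi^pg\|_{L^2}^2\le C\min\big(\|g\|_{L^1},e^{-|p|}\big)\le C\|g\|_{L^1}^{1/2}e^{-|p|/2}$$
and $\|\varphi^pg\|_{H^j}\le C\|\varphi^pg\|_{L^2}^{\kappa/(j+\kappa)}$. It remains to multiply by $\jb p^q$ and to sum over $p$.

\subsection{Global existence and rate of convergence}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Let $\delta_1\le\delta_0$ and $t_0=0$. Suppose that the solution has been built up to a time $t_j$ by $j$ applications of the local theorem, and that $\|f(t_j)-M\|_{m,q}\le\delta_0$. We extend it to $[0,t_j+T_0]$. On this whole interval, $\|f\|_{m,q}$ and $\|F\|_{L^\infty}$ are bounded independently of $j$. Since $\beta>0$,
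$$\big((F-\beta v)\cdot\nabla_v+\nu\Delta_v\big)e^{\jb v}\le C-e^{\jb v}.$$
By It\^o's formula, $\iint e^{|v|}f(t)$ is thus bounded independently of $t$ and $j$.

By Lemma~\ref{lem:gain}, there is a time $t_{j+1}\in[t_j+T_0/2,t_j+T_0]$ with $\|f(t_{j+1})\|_{H^{m+\kappa}}\le C$. Using \eqref{eq:interp}, Pinsker's inequality and Lemma~\ref{lem:entropy}, we obtain
$$\|f(t_{j+1})-M\|_{m,q}\le C\,\mathcal H(0)^{\vartheta/2},$$
where $C$ does not depend on $j$. Now $|f_0-M|\le C\delta_1\jb v^{-q}$, so $\mathcal H(0)\to0$ as $\delta_1\to0$, by dominated convergence. For small $\delta_1$ the right-hand side is at most $\delta_0$, and the induction continues. The solution is therefore global and bounded in $H^m_q$. It satisfies Assumption~\ref{hyp:penrose} at all times, so it is unique, and it yields the process as in Theorem~\ref{th:local}(iii).

For the rate, we need to recover dissipation for $u$. We do so with a corrector of the type used in hypocoercivity (see \cite{dms}). Unless marked otherwise, norms below are those of $L^2(\T^d)$. Let
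$$\Sigma=\int v^{\otimes2}(f-M_u)\dx v,\qquad Q=\int v^{\otimes3}(f-M_u)\dx v.$$
The sixth moments of $f(t,x,\cdot)$ and $M_u(x,\cdot)$ are uniformly bounded. Also $\iint(\sqrt f-\sqrt{M_u})^2\le\mathcal H_0$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:hell}
\|\Sigma\|^2+\|Q\|^2\le C\mathcal H_0.
\end{equation}
Let $\mathbb P$ be the projection on divergence-free fields. Taking the first two moments of \eqref{eq:pde}, and summing over repeated indices, we find
\begin{align*}
\partial_tu&=-\mathbb P\nabla\cdot(u\otimes u+\Sigma)-\beta(1-\alpha)u,\\
\partial_t\Sigma_{ij}&=-\theta(\partial_iu_j+\partial_ju_i)-\partial_kQ_{ijk}+u_j\partial_k\Sigma_{ik}+u_i\partial_k\Sigma_{jk}-2\beta\Sigma_{ij}.
\end{align*}
In particular, $u$ keeps zero mean. Define $\psi=(-\Delta)^{-1}u$ and $\mathcal E=\int\Sigma_{ij}\partial_j\psi_i$. We have $\|\psi\|_{H^2}\le C\|u\|$, and $|\mathcal E|\le C\mathcal H$ by \eqref{eq:hell}.

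The field $u$ is bounded in $W^{1,\infty}$, so the first equation gives $\|\nabla\partial_t\psi\|\le C(\|u\|+\|\Sigma\|)$. Since $\nabla\cdot u=0$, we have $\int(\partial_iu_j+\partial_ju_i)\partial_j\psi_i=\|u\|^2$. We test the second equation against $\partial_j\psi_i$ and integrate by parts in the terms containing derivatives of $Q$ or $\Sigma$. With \eqref{eq:hell}, this gives
$$\mathcal E'\le-\theta\|u\|^2+C\mathcal H_0^{1/2}\|u\|+C\mathcal H_0\le-\frac\theta2\|u\|^2+C\mathcal H_0.$$
For small $\eta>0$, the quantity $\mathcal H+\eta\mathcal E$ is comparable to $\mathcal H$. By Lemma~\ref{lem:entropy}, it satisfies $(\mathcal H+\eta\mathcal E)'\le-c\mathcal H$. Thus $\mathcal H$ decays exponentially. Pinsker's inequality and \eqref{eq:interp}, with $j=m-1$ and $\kappa=1$, complete the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Log-concave profiles}

The following is the classical argument for profiles with a single hump.

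\begin{prop}\label{prop:logconcave}
Let $f_0$ satisfy Assumption~\ref{hyp:data}. If $f_0(x,\cdot)$ is log-concave for every $x$, then $f_0$ satisfies Assumption~\ref{hyp:penrose}.
\end{prop}

\begin{proof}
Fix $x$ and $\omega$, and let $\varphi$ be the density of $\omega\cdot v$ under $f_0(x,\cdot)$. It belongs to $W^{3,1}(\R)$, and it is log-concave by Pr\'ekopa's theorem. If $y_0$ is a maximum point of $\varphi$, then $(y-y_0)\varphi'(y)$ is nonpositive and not identically zero.

For $\re z>0$, put $\zeta=iz$. Then $\cP_{f_0}=-\int\varphi'(y)(y-\zeta)^{-1}\dx y$. If this vanished, its real and imaginary parts would give $\int(y-y_0)\varphi'(y)|y-\zeta|^{-2}\dx y=0$, which is impossible.

For $\re z=0$, the number $\zeta$ is real and
$$\cP_{f_0}=-\,\mathrm{p.v.}\!\int\frac{\varphi'(y)}{y-\zeta}\dx y-i\pi\varphi'(\zeta).$$
We only need to consider the case $\varphi'(\zeta)=0$. If $\varphi(\zeta)>0$, then $\zeta$ is a maximum point by log-concavity, and the integral is negative. If $\varphi(\zeta)=0$, the integral equals $\int\varphi(y)(y-\zeta)^{-2}\dx y$, which is positive.
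\end{proof}

In particular, Theorem~\ref{th:local} applies when the law of $U_0$ given $X_0=x$ is Gaussian, with any smooth divergence-free mean $u_0(x)$ and any smooth positive definite covariance matrix.

\subsection{Two opposite beams}

Assumption~\ref{hyp:penrose} does exclude some smooth data. For the measure $(\delta_\omega+\delta_{-\omega})/2$, the function $\cP$ in the direction $\omega$ is $(z^2-1)/(z^2+1)^2$, which vanishes at $z=1$. By Rouch\'e's theorem, a zero near $z=1$ persists when the two atoms are replaced by narrow Gaussians. For $\nu=\beta=0$, such profiles fall under the ill-posedness results of \cite{hkn,baradat}. We have not proved the corresponding ill-posedness for $\nu>0$.

\end{document}
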